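\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Sol{\mathbb{S}}
\def\cS{\mathcal{S}}
\def\cJ{\mathcal{J}}
\def\cU{\mathcal{U}}
\def\cont{\mathfrak{c}}
\def\eps{\varepsilon}
\def\pol{^{\triangleright}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Sequentially compact and $\omega$-bounded abelian groups]
{The algebraic structure of sequentially compact and $\omega$-bounded abelian groups}
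\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat Halmos' problem on the algebraic structure of compact abelian groups with sequential compactness in place of compactness. First, we prove it consistent with ZFC that an abelian group, of any cardinality, admits a sequentially compact Hausdorff group topology iff it is isomorphic to a $\Sigma$-product of compact metrizable groups, and we list these groups by their cardinal invariants. In our model every separable sequentially compact group, abelian or not, is metrizable. Second, we show that the description is independent of ZFC: under CH it fails for an explicit torsion-free group of size $\cont$. Third, for reduced groups, and for $\omega$-bounded topologies on arbitrary abelian groups, the same description follows from the Singular Cardinal Hypothesis, and it holds in ZFC up to cardinality $\cont^{+\omega}$.
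\end{abstract}

\maketitle

{\em Every group topology in this paper is Hausdorff.}

We write $\N$ for the positive integers and $\cont$ for the cardinality of the continuum. The letter $p$ stands for a prime, and $J_p$ for the group of $p$-adic integers. For $t\in\T=\R/\Z$, the distance from $t$ to $0$ is $\|t\|$. The Pontryagin dual of $A$ is $\widehat A$. We put $\Sol=\widehat{\Q}$ and $\Sol_p=\widehat{\Z_{(p)}}$, where $\Z_{(p)}$ is the discrete group of rationals with denominator prime to $p$.

For an abelian group $G$ we let $G[n]=\{g\in G:ng=0\}$, and we denote by $t(G)$ and $t_p(G)$ its torsion part and its $p$-torsion part. The group is {\em reduced\/} if it has no non-zero divisible subgroup. The direct sum of $\kappa$ copies of $G$ is $G^{(\kappa)}$.

The {\em $\Sigma$-product\/} of a family of topological groups consists of the elements of their product that have countable support. The $\Sigma$-product of $\kappa$ copies of $K$ is denoted by $\Sigma(K,\kappa)$.

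A cardinal $\kappa$ is {\em $\omega$-closed\/} if it is infinite and $\kappa^\omega=\kappa$. By SCH$(\kappa)$ we mean that $\mu^\omega\le\mu^+$ whenever $\cont\le\mu<\kappa$. We use the Singular Cardinal Hypothesis SCH in the form ``SCH$(\kappa)$ for all $\kappa$''. By Hausdorff's formula, SCH$(\kappa)$ is a theorem of ZFC for $\kappa\le\cont^{+\omega}$.

\section{Introduction}

A space is {\em sequentially compact\/} if each sequence in it has a convergent subsequence, and {\em $\omega$-bounded\/} if each of its countable subsets has compact closure. For topological groups,
\begin{equation}\label{eq:chain}
\left.\begin{array}{r}\text{compact}\to\omega\text{-bounded}\\ \text{sequentially compact}\end{array}\right\}
\to\begin{array}{c}\text{countably}\\ \text{compact}\end{array}\to\text{pseudocompact}\to\text{precompact},
\end{equation}
the last implication being due to Comfort and Ross \cite{CR}. Countably compact sequential spaces are sequentially compact.

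Halmos \cite{Hal} asked which abelian groups can be made compact, and the answer was found by Harrison \cite{Har} and Hulanicki \cite{Hul}. The pseudocompact version of the question was studied in \cite{DS98} and settled by Dikranjan, Dorantes-Aldama and Shakhmatov \cite{DDS}. The countably compact version was solved for groups of size $\cont$ under Martin's Axiom by Dikranjan and Tkachenko \cite{DT}, for groups of size at most $2^\cont$ in a forcing model by Dikranjan and Shakhmatov \cite{DS05}, and for torsion-free groups of size $\cont$ in ZFC by Trianon Fraga and Rodrigues \cite{FR}. Many questions of this kind are collected in \cite{DS05,DS07}. We deal with the other two properties in the left part of \eqref{eq:chain}.

\begin{problem}\label{problem}
Which abelian groups admit a sequentially compact group topology? Which admit an $\omega$-bounded one?
\end{problem}

We know of no earlier description of either class, even for groups of size $\cont$. The closest result is negative, and it shows that the answer must differ from the countably compact one.

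\begin{theorem}\cite{Tom98}
No group topology on a non-trivial free abelian group has a countably compact $\omega$-th power. In particular, no such topology is sequentially compact.
\end{theorem}

The standard positive examples are $\Sigma$-products. Tkachenko \cite{Tk} used them to put Fr\'echet--Urysohn pseudocompact topologies on many abelian groups.

\begin{fact}\label{fact:sigma}
A $\Sigma$-product of compact metrizable groups is $\omega$-bounded and sequentially compact, since each of its countable subsets lies in a compact metrizable subgroup. It is also Fr\'echet--Urysohn \cite{Nob}.
\end{fact}

We shall show that consistently these examples exhaust both classes up to algebraic isomorphism. Two known axioms are involved. A metric space has {\em strong measure zero\/} if, for every sequence $(\eps_n)$ of positive reals, it is the union of a sequence of sets whose $n$-th member has diameter at most $\eps_n$.
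\begin{itemize}
\item[(BC)] Every set of reals of strong measure zero is countable.
\item[(ME)] For every countable family of subsets of $[0,1]$, Lebesgue measure has a countably additive extension measuring all members of the family.
\end{itemize}

\begin{fact}\label{fact:models}
(i) \cite{JSW} BC holds after any number of random reals are added, by a measure algebra, to Laver's model.

(ii) \cite{Car84}, \cite[552N]{Fre} ME holds after $\kappa$ random reals are added, by a measure algebra, to a model in which $\kappa>\cont$.

(iii) \cite{Car93} Under BC, every metric space of strong measure zero is countable.
\end{fact}

Here is the plan of the paper. Section \ref{sec:sigma} defines {\em $\Sigma$-groups\/} by purely algebraic conditions and realizes them as $\Sigma$-products. Our main results are stated in Section \ref{sec:main}. Corollary \ref{cor:main} describes all sequentially compact abelian groups in a model of ZFC, Corollary \ref{cor:indep} shows that this description is independent of ZFC, and Theorem \ref{thm:bounded} covers $\omega$-bounded topologies and reduced groups. Section \ref{sec:index} computes indices of certain subgroups, which yields the necessity of our conditions. Section \ref{sec:metr} proves the metrization theorem, Theorem \ref{thm:metr}. Section \ref{sec:good} prepares the construction under CH. The remaining proofs are in Section \ref{sec:proofs}.

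\section{Algebraically compact groups and $\Sigma$-groups}\label{sec:sigma}

A subgroup of an abelian group $G$ is {\em pp-definable\/} if it is the projection to one coordinate of the set of solutions in some $G^n$ of a finite homogeneous linear system over $\Z$. The group $G$ is {\em algebraically compact\/} iff every family of cosets of pp-definable subgroups with the finite intersection property has non-empty intersection; see \cite[Theorem 2.8]{Pre}.

\begin{fact}\label{fact:kap}
(Kaplansky; see \cite[\S\S 23, 39, 40]{Fuc}.) An algebraically compact group $G$ has the form $D\oplus\prod_pA_p$, where
$$D=\bigcap_nn!\,G\cong\Q^{(\delta)}\oplus\bigoplus_p\Z(p^\infty)^{(\gamma_p)}$$
and $A_p$ is the $p$-adic completion of a group $B_p=J_p^{(\beta_p)}\oplus\bigoplus_{n\in\N}\Z(p^n)^{(\alpha_{p,n})}$.
\end{fact}

As $B_p$ is pure and dense in $A_p$, we have $G/pG=B_p/pB_p$, and $G[p^n]$ has the same image in this quotient as $B_p[p^n]$. So the invariants, which determine $G$ up to isomorphism, are given by
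\begin{equation}\label{eq:inv}
\begin{aligned}
\alpha_{p,n}&=\dim\frac{pG+G[p^n]}{pG+G[p^{n-1}]},&\qquad \beta_p&=\dim\frac{G}{pG+t_p(G)},\\
\gamma_p&=\dim D[p],& \delta&=\dim_\Q D/t(D).
\end{aligned}
\end{equation}

\begin{definition}\label{def:sigma}
A {\em $\Sigma$-group\/} is an algebraically compact abelian group whose invariants satisfy the following conditions for every prime $p$:
\begin{itemize}
\item[($\Sigma$1)] each of $\alpha_{p,n}$, $\beta_p$, $\gamma_p$ is finite or $\omega$-closed, and $\delta$ is zero or $\omega$-closed;
\item[($\Sigma$2)] for all but finitely many $n$, one has $\alpha_{p,n}=0$ if $\beta_p$ is finite, and $\alpha_{p,n}\le\beta_p$ if $\beta_p$ is infinite;
\item[($\Sigma$3)] $\gamma_p\le\delta$.
\end{itemize}
\end{definition}

The next notion lets us handle both halves of Problem \ref{problem} at once. Fix a free ultrafilter $\cU$ on $\N$. In an $\omega$-bounded group every sequence has a $\cU$-limit.

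\begin{definition}
A subgroup of an $\omega$-bounded group is {\em tame\/} if it contains the $\cU$-limits of its sequences. A subgroup of a sequentially compact group is {\em tame\/} if it is sequentially compact. When a group has both properties, we fix one of the two meanings for it and for all its subgroups.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $G$ be an $\omega$-bounded or sequentially compact abelian group.
\begin{itemize}
\item[(i)] Tame subgroups are sequentially closed. Intersections and finite sums of tame subgroups are tame. All pp-definable subgroups, in particular $nG$ and $G[n]$, are tame.
\item[(ii)] The least tame subgroup containing an infinite set $Y$ has size at most $|Y|^\omega$.
\item[(iii)] $G$ is algebraically compact.
\item[(iv)] If $G$ is reduced and sequentially compact, then its topology is {\em linear\/}, that is, open subgroups form a base at $0$.
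\end{itemize}
\end{lemma}
\begin{proof}
(i) Limits are unique. Both sequential compactness and the existence of $\cU$-limits pass to finite products, closed subspaces and continuous images.

(ii) Close $Y$ under the group operations and the relevant limits in $\omega_1$ steps.

(iii) There are countably many pp-definable subgroups, and a family with the finite intersection property contains at most one coset of each. Enumerate the family, and pick $x_n$ in the intersection of its first $n$ members. By (i), the $\cU$-limit of $(x_n)$, respectively the limit of a convergent subsequence, lies in every member.

(iv) By (iii) and Fact \ref{fact:kap}, $\bigcap_nn!\,G=\{0\}$. Every open neighbourhood $U$ of $0$ contains some $n!\,G$. Otherwise a convergent subsequence of points $x_n\in n!\,G\setminus U$ would have its limit in $\bigcap_nn!\,G\setminus U$. As $\T$ has no small subgroups, each continuous character of $G$ vanishes on some $n!\,G$. Hence it has finite image and open kernel. By \eqref{eq:chain}, the continuous characters generate the topology.
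\end{proof}

\begin{proposition}\label{prop:suff}
Every $\Sigma$-group $G$ is isomorphic to a $\Sigma$-product of compact metrizable groups. If $|G|\le\cont$, then $G$ is isomorphic to a compact metrizable group.
\end{proposition}
\begin{proof}
Using the invariants of $G$, define
$$E=\Sigma(\Sol,\delta)\times\prod_p\Sigma(\Sol_p,\gamma_p),\qquad
R=\prod_p\Big(\Sigma(J_p,\beta_p)\times\prod_n\Sigma(\Z(p^n),\alpha_{p,n})\Big).$$
A countable product of $\Sigma$-products is a $\Sigma$-product. So $G'=E\times R$ is algebraically compact by Fact \ref{fact:sigma} and Lemma \ref{lem:tame}(iii), and it suffices to compare the invariants. Note that $\dim\Sigma(\Z(p),\kappa)=\kappa$ when $\kappa$ is finite or $\omega$-closed.

The group $E$ is divisible, $R$ is reduced, and $E[p]\cong\Sigma(\Z(p),\gamma_p)$. If $\delta=0$, then $E=\{0\}$ by ($\Sigma$3). Otherwise $E$ contains $\Q^{(\delta)}$ and $|E|\le\delta^\omega=\delta$. Thus $G'$ has the right $\gamma_p$ and $\delta$.

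Put $M_n=\Sigma(\Z(p),\alpha_{p,n})$. Then $G'/pG'=\Sigma(\Z(p),\beta_p)\times\prod_nM_n$, and the image of $G'[p^m]$ in this quotient is $\prod_{n\le m}M_n$. So $G'$ has the right $\alpha_{p,n}$, and
$$G'/(pG'+t_p(G'))\cong\Sigma(\Z(p),\beta_p)\times\Big(\prod_nM_n\Big/\bigoplus_nM_n\Big).$$
By ($\Sigma$2), the last factor is trivial if $\beta_p$ is finite, and has size at most $\beta_p^\omega=\beta_p$ otherwise. Hence $G'\cong G$.

If $|G|\le\cont$, all infinite invariants equal $\cont$. The same computation then works with $K^\omega$ in place of each factor $\Sigma(K,\cont)$.
\end{proof}

\section{Solving Problem \ref{problem} via $\Sigma$-groups}\label{sec:main}

\begin{theorem}\label{thm:bounded}
Let $G$ be an abelian group. Assume {\rm SCH}$(|G|)$, which is automatic if $|G|\le\cont^{+\omega}$. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ admits an $\omega$-bounded group topology;
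\item[(ii)] $G$ admits a countably compact sequential group topology;
\item[(iii)] $G$ is isomorphic to a $\Sigma$-product of compact metrizable groups;
\item[(iv)] $G$ is a $\Sigma$-group.
\end{itemize}
If $G$ is reduced, they are also equivalent to:
\begin{itemize}
\item[(v)] $G$ admits a sequentially compact group topology.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:proofs}. Together with Proposition \ref{prop:suff}, the theorem has the following consequence in ZFC.

\begin{corollary}\label{cor:small}
An abelian group of size at most $\cont$ admits an $\omega$-bounded group topology iff it admits a compact metrizable one. For reduced groups of this size, the same is true of sequentially compact group topologies.
\end{corollary}

To drop the word ``reduced'' we use a metrization theorem, proved in Section \ref{sec:metr}.

\begin{theorem}\label{thm:metr}
Assume {\rm ME} and {\rm BC}. Then every separable sequentially compact group, not necessarily abelian, is compact and metrizable.
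\end{theorem}

This should be compared with the consistency of the metrizability of separable Fr\'echet--Urysohn groups, due to Hru\v s\'ak and Ramos-Garc\'\i a \cite{HR}, and with Shibakov's work on sequential groups \cite{Shi}. In Theorem \ref{thm:metr} the topology is not assumed to be determined by sequences.

\begin{corollary}\label{cor:main}
Assume {\rm ME}, {\rm BC} and {\rm SCH}. Then an abelian group admits a sequentially compact group topology iff it is a $\Sigma$-group. These three assumptions are jointly consistent with {\rm ZFC}, provided {\rm ZFC} is consistent.
\end{corollary}
\begin{proof}
Applying Theorem \ref{thm:metr} to closures of countable subgroups, we see that sequentially compact groups are $\omega$-bounded. Now use Theorem \ref{thm:bounded} and Fact \ref{fact:sigma}.

For consistency, form Laver's model over a model of GCH, so that $\cont=\aleph_2$, and add $\aleph_3$ random reals. ME and BC hold by Fact \ref{fact:models}, and $\cont=\aleph_3$. The whole forcing has a dense subset of size $\aleph_3$. Counting names gives $\mu^\omega\le\mu^+$ for all $\mu\ge\aleph_3$.
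\end{proof}

Under CH the answer is different. The next theorem is also proved in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:CH}
Assume {\rm CH}. If $C$ is a torsion-free algebraically compact group with $|C|\le\cont$, then the abstract group $\R\times C$ admits a sequentially compact group topology.
\end{theorem}

\begin{corollary}\label{cor:CH}
Assume {\rm CH}. A torsion-free abelian group $G$ with $|G|\le\cont$ admits a sequentially compact group topology iff it is either a reduced $\Sigma$-group or an algebraically compact group with $\delta=\cont$.
\end{corollary}
\begin{proof}
Theorem \ref{thm:bounded} covers reduced groups. If $G$ is sequentially compact and not reduced, then by Lemma \ref{lem:tame} it is algebraically compact and $D$ is an infinite countably compact group. Such a group is uncountable by the Baire property, so $\delta=\cont$. Conversely, if $\delta=\cont$, then $G\cong\R\times G$ and Theorem \ref{thm:CH} applies.
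\end{proof}

\begin{corollary}\label{cor:indep}
Let $C_p$ be the $p$-adic completion of $\Z^{(\omega)}$. The existence of a sequentially compact group topology on the abstract group $\R\times C_p$ is independent of {\rm ZFC}. So is the description in Corollary \ref{cor:main}.
\end{corollary}
\begin{proof}
This group has $\beta_p=\omega$, so it is not a $\Sigma$-group. Compare Corollary \ref{cor:main} with Theorem \ref{thm:CH}.
\end{proof}

\begin{remark}
We do not know whether SCH can be omitted from Theorem \ref{thm:bounded} when $|G|>\cont^{+\omega}$. Also, under CH we describe the non-reduced sequentially compact groups only in the case covered by Corollary \ref{cor:CH}.
\end{remark}

\section{The index of a countable union of tame subgroups}\label{sec:index}

We consider topological abelian groups of three types:
\begin{itemize}
\item[(A)] $\omega$-bounded;
\item[(B)] countably compact and sequential;
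\item[(C)] sequentially compact with a linear topology.
\end{itemize}
The proof of the next lemma combines a Cantor scheme, as in Mycielski \cite{Myc}, with the reduction to countably complete ultrafilters familiar from the study of sequential continuity \cite{Var}.

\begin{lemma}\label{lem:baire}
Let $H$ be of type {\rm(A)}, {\rm(B)} or {\rm(C)}. Let $N_1\subseteq N_2\subseteq\dots$ be sequentially closed subgroups of infinite index in $H$, and let $N$ be their union. Then $|H/N|\ge\cont$.
\end{lemma}
\begin{proof}
Suppose that $|H/N|<\cont$. Let $X$ be a non-empty regular countably compact space, and let $f:X\to H$ be a map for which all the sets $R_n=\{(a,b):f(a)-f(b)\in N_n\}$ are closed in $X^2$. We claim that some $R_n$ has non-empty interior. If not, we can choose non-empty open sets $U_s$ ($s\in2^{<\omega}$) such that $\overline{U_{s^\frown i}}\subseteq U_s$, and $(U_s\times U_t)\cap R_n=\emptyset$ for distinct $s,t\in2^n$. Countable compactness gives points $a_r\in\bigcap_nU_{r\restriction n}$ for $r\in2^\omega$. The elements $f(a_r)$ are pairwise incongruent modulo $N$, a contradiction.

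This has two consequences.
\begin{itemize}
\item[(a)] If $L$ is a countably compact sequential subgroup of $H$, then some $L\cap N_n$ has finite index in $L$.
\item[(b)] If $y_k\in H$ and $f(a)=\sum_ka(k)y_k$ defines a continuous map $f:\{0,1\}^\N\to H$, then there is $n$ such that $y_k\in N_n$ for all $k\ge n$.
\end{itemize}
For (a), let $f$ be the inclusion of $L$. The subgroups $L\cap N_n$ are closed in $L$, so one of them is open, and hence of finite index. In (b), the sets $R_n$ are sequentially closed in a metrizable space, so they are closed. One of them, $R_n$, contains a basic open set. Changing the $k$-th coordinate of a point shows that $y_k\in N_n$ for all large $k$, and it remains to increase $n$.

\smallskip
{\it Type} (B). Item (a) with $L=H$ is a contradiction.

\smallskip
{\it Type} (C). Choose $x_k\in H$ with $x_k-x_l\notin N_k$ for $l<k$, and a convergent subsequence $(x_{k_j})$. Then $y_j=x_{k_{j+1}}-x_{k_j}$ tends to $0$, and $y_j\notin N_j$. Every open subgroup contains almost all $y_j$. Hence every subseries of $\sum y_j$ is Cauchy, and it converges by sequential compactness. For the same reason the map $f$ of (b) is continuous. This contradicts (b).

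\smallskip
{\it Type} (A). Take a countable subgroup with infinite image in every $H/N_n$. Its closure $K$ is compact, and $|\widehat K|\le\cont$. Embed $\widehat K$ in its divisible hull, which is a direct sum of at most $\cont$ countable groups. By duality, $K$ is a continuous homomorphic image of a product $\prod_{i\in I}K_i$ of compact metrizable groups with $|I|\le\cont$. Passing to preimages, we may assume that $H$ is this product.

For $J\subseteq I$ put $K_J=\prod_{i\in J}K_i\subseteq H$. Let $\cJ$ consist of those $J$ for which some $K_J\cap N_n$ has finite index in $K_J$. This is an ideal, $I\notin\cJ$, and $\cJ$ contains the singletons by (a).

Let $J_1,J_2,\dots$ be pairwise disjoint subsets of $I$. There is $n$ such that $K_{J_k}\subseteq N_n$ for all $k\ge n$. Otherwise we could pick $k_1<k_2<\dots$ and $y_n\in K_{J_{k_n}}\setminus N_n$, and these elements with disjoint supports would contradict (b). As $N_n$ is sequentially closed, it contains $K_J$ for $J=\bigcup_{k\ge n}J_k$. Thus $\bigcup_{k\ge n}J_k\in\cJ$.

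It follows that $\cJ$ is a $\sigma$-ideal, and that there is no infinite disjoint family of sets outside $\cJ$. By the second property, some $J\notin\cJ$ cannot be split into two sets outside $\cJ$. The subsets of $J$ outside $\cJ$ then form a free countably complete ultrafilter. No set of size at most $\cont$ carries such an ultrafilter.
\end{proof}

The eventual value of the decreasing sequence of cardinals $|n!\,G|$ plays a central role for pseudocompact groups \cite{GM,DDS}. We use the same device for an arbitrary chain of tame subgroups. For our groups, the eventual value of the index turns out to be the index of the union.

\begin{theorem}\label{thm:index}
Let $H$ be of type {\rm(A)}, {\rm(B)} or {\rm(C)}, let $N$ be the union of tame subgroups $N_1\subseteq N_2\subseteq\dots$ of $H$, and let $\kappa=|H/N|$. Assume {\rm SCH}$(\kappa)$. Then $\kappa$ is finite or $\omega$-closed, and $|H/N_m|=\kappa$ for some $m$.
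\end{theorem}
\begin{proof}
An increasing chain of subgroups with a member of finite index is eventually constant. So by Lemma \ref{lem:baire} we may assume that $\kappa\ge\cont$. The same two facts show that
\begin{equation}\label{eq:union}
H\text{ is not the union of an increasing sequence of proper tame subgroups.}
\end{equation}
Choose $Y\subseteq H$ with $|Y|=\kappa$ and $H=Y+N$.

Suppose that $\cf\kappa=\omega$. Then $\kappa>\cont$, so $Y$ is the union of an increasing sequence of sets $Y_n$ with $\cont\le|Y_n|<\kappa$. Let $L_n$ be the least tame subgroup containing $Y_n$. By Lemma \ref{lem:tame}(ii), $|L_n|\le|Y_n|^\omega\le|Y_n|^+<\kappa$. The tame subgroups $L_n+N_n$ increase and cover $H$, so $H=L_m+N_m$ for some $m$ by \eqref{eq:union}. This gives $\kappa\le|H/N_m|\le|L_m|<\kappa$, which is absurd.

Thus $\cf\kappa>\omega$, and $\kappa^\omega=\kappa\cdot\sup_{\mu<\kappa}\mu^\omega=\kappa$. The least tame subgroup $L$ containing $Y$ therefore has size $\kappa$. By \eqref{eq:union}, $H=L+N_m$ for some $m$, and so $|H/N_m|=\kappa$.
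\end{proof}

\begin{remark}
Taking $N_n=\{0\}$, we see in ZFC that no group of type (A), (B) or (C) has size $\aleph_\omega$. Countably compact groups of this size exist consistently \cite{Tom03}.
\end{remark}

\section{Measure extension and the proof of Theorem \ref{thm:metr}}\label{sec:metr}

In this section groups are written multiplicatively. Let $G$ be a sequentially compact group with a countable dense subgroup $V=\{a_l:l\in\N\}$. By \eqref{eq:chain}, the completion of $G$ is compact. By the Peter--Weyl theorem, it suffices to show that the completion has only countably many irreducible characters. Indeed, $G$ is then metrizable, and hence compact.

A continuous irreducible unitary representation of the completion remains irreducible on $V$, and its character is determined by its restriction to $V$. The irreducible representations form an open, hence $\sigma$-compact, subset of the compact metrizable space $\Hom(V,U(d))$. So we may fix $d$ and a compact set $Y\subseteq\mathbb C^V$ of characters of irreducible representations $V\to U(d)$. We must prove that
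$$X=\{\chi\in Y:\chi\text{ extends to a continuous function on }G\}$$
is countable. Fix a compatible metric $\rho$ on $Y$.

\begin{lemma}\label{lem:orth}
For all $\eps,\eta>0$ there is a probability measure $\mu$ on $V$ such that
$$\Big|\int\chi(av)\overline{\chi'(av)}\,d\mu(v)\Big|\le\eta$$
whenever $a\in V$, $\chi,\chi'\in Y$ and $\rho(\chi,\chi')\ge\eps$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a symmetric probability measure on $V$ with full support. Let $\chi=\tr\pi$ and $\chi'=\tr\pi'$ be distinct members of $Y$. By Schur's lemma, $\tau=\pi\otimes\overline{\pi'}$ has no non-zero invariant vector.

The operator $A=\sum_v\sigma(v)\tau(v)$ is a self-adjoint contraction. If $A\xi=\pm\xi$, then by strict convexity all the vectors $\tau(v)\xi$ coincide, so $\xi$ is invariant and $\xi=0$. Thus $\|A\|<1$, and
$$\int\chi\overline{\chi'}\,d\sigma^{*2k}=\tr A^{2k}$$
decreases to $0$ as $k\to\infty$. The left side is continuous in $(\chi,\chi')$. By Dini's theorem, for some $k$ it is at most $\eta$ on the compact set where $\rho(\chi,\chi')\ge\eps$. Put $\mu=\sigma^{*2k}$. The integral in the statement equals $\tr(\tau(a)A^{2k})$, and its modulus is at most $\tr A^{2k}$ because $A^{2k}$ is positive.
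\end{proof}

\begin{lemma}\label{lem:smz}
Under {\rm ME}, the space $(X,\rho)$ has strong measure zero.
\end{lemma}
\begin{proof}
Put $m_n=2d^2n^34^n$. Given positive reals $\eps_n$, we shall cover $X$ by sets $B_n$, where $B_n$ lies in the union of $m_n$ balls of radius $\eps_n$. This suffices, since $m_n$ does not depend on the given reals.

Take $\mu_n$ from Lemma \ref{lem:orth} for $\eps_n$ and $\eta_n=4^{-n}/2$. Let $v_n:[0,1]\to V$ be a Borel map with distribution $\mu_n$. For each $t\in[0,1]$ choose $n_1(t)<n_2(t)<\dots$ such that the sequence $v_{n_j(t)}(t)$ converges to a point $g(t)\in G$. By ME, Lebesgue measure extends to a measure $\nu$ on the $\sigma$-algebra generated by the Borel sets and the sets $E_{j,n}=\{t:n_j(t)=n\}$. This $\sigma$-algebra is countably generated, so the unit ball of $L^2(\nu)$ has a dense subset $\{h_i:i\in\N\}$.

Let $B_n$ be the set of all $\chi\in Y$ such that
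\begin{equation}\label{eq:bad}
\Big|\int_{E_{j,n}}\chi(a_lv_n(t))\,\overline{h_i(t)}\,d\nu(t)\Big|>2^{-n}
\end{equation}
for some $i,j,l\le n$. Suppose that $\chi_1,\dots,\chi_r$ have mutual distances at least $\eps_n$ and satisfy \eqref{eq:bad} with the same $i,j,l$. Choose scalars $c_s$ of modulus one that make the corresponding integrals positive. The Cauchy--Schwarz inequality and the choice of $\mu_n$ give
$$r^24^{-n}\le\int\Big|\sum_{s\le r}c_s\chi_s(a_lv)\Big|^2d\mu_n(v)\le rd^2+r^2\eta_n.$$
So $r\le2d^24^n$. A maximal $\eps_n$-separated subset of $B_n$ therefore has at most $m_n$ elements, and the balls of radius $\eps_n$ around them cover $B_n$.

Suppose that $\chi\in X$ lies in no $B_n$. Denote its continuous extension by $\chi$ as well. Since $n_j(t)\ge j$, for all $j\ge\max\{i,l\}$ we have
$$\Big|\int\chi\big(a_lv_{n_j(t)}(t)\big)\overline{h_i(t)}\,d\nu(t)\Big|\le\sum_{n\ge j}2^{-n}.$$
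Let $j\to\infty$. By dominated convergence, the bounded $\nu$-measurable function $t\mapsto\chi(a_lg(t))$ is orthogonal to every $h_i$, so it vanishes almost everywhere. Hence there is $t$ with $\chi(ag(t))=0$ for all $a\in V$. Since $V$ is dense, $\chi$ vanishes on $G$. But $\chi(1)=d$, a contradiction.
\end{proof}

By Lemma \ref{lem:smz} and Fact \ref{fact:models}(iii), $X$ is countable. This proves Theorem \ref{thm:metr}.

\section{Good families of sequences in rational vector spaces}\label{sec:good}

We work in ZFC. Let $V$ be a vector space over $\Q$, and let $\cS$ be a countable set of sequences in $V$. For $s\in\cS$ put $[s]=\{0\}\cup\{s_n:n\in\N\}$. A subset of $V$ is {\em $\cS$-bounded\/} if it lies in a set of the form
\begin{equation}\label{eq:bounded}
F+q_1[s^1]+\dots+q_r[s^r]\qquad(F\subseteq V\text{ finite},\ q_i\in\Q,\ s^i\in\cS),
\end{equation}
where repetitions are allowed. We equip the group
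$$P(\cS)=\{\chi\in\Hom(V,\T):\chi(qs_n)\to0\text{ for all }q\in\Q\text{ and }s\in\cS\}$$
with the topology of uniform convergence on $\cS$-bounded sets. Topologies of this kind come from the theory of characterized subgroups; see \cite{Gab}. For $U\subseteq P(\cS)$ let
$$U\pol=\{z\in V:\|\chi(z)\|\le1/4\text{ for all }\chi\in U\}.$$

\begin{definition}
We call $\cS$ {\em good\/} if $U\pol$ is $\cS$-bounded for every neighbourhood $U$ of $0$ in $P(\cS)$. We say that $\cS'$ {\em extends\/} $\cS$ if $\cS\subseteq\cS'$ and $P(\cS')$ is dense in $P(\cS)$.
\end{definition}

Extension is transitive, since the inclusion $P(\cS')\to P(\cS)$ is continuous. The empty family is good. Indeed, $P(\emptyset)$ is the compact group $\widehat V$, and for a neighbourhood $U$ of $0$ in it the set $U\pol$ is compact in the discrete group $V$.

\begin{remark}\label{rem:countable}
Let $V=V_0\oplus V_1$, where the subspace $V_0$ is countable and contains all terms of all sequences under consideration. Then $P(\cS)$ is the topological product of the corresponding group for $V_0$ and of $\widehat{V_1}$. For neighbourhoods $U_0,U_1$ of $0$ in the factors, $U_0\pol\subseteq(U_0\times U_1)\pol\subseteq U_0\pol+U_1\pol$, and $U_1\pol$ is finite. So goodness and extension mean the same in $V$ as in $V_0$.

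In the proofs of Lemmas \ref{lem:limit} and \ref{lem:step} we may therefore assume that $V$ is countable. There are then countably many sets \eqref{eq:bounded}, so the topology of $P(\cS)$ is given by a complete invariant metric.
\end{remark}

\begin{lemma}\label{lem:limit}
If each $\cS_k$ is good and $\cS_{k+1}$ extends $\cS_k$, then $\cS=\bigcup_k\cS_k$ is good and extends every $\cS_k$.
\end{lemma}
\begin{proof}
The group $P(\cS)$ is the limit of an inverse sequence of complete metric groups $P(\cS_k)$ whose bonding homomorphisms have dense images. By the Mittag-Leffler theorem \cite[II, \S3.5]{Bou}, it is dense in each of them. A neighbourhood $U$ of $0$ in $P(\cS)$ contains $U_k\cap P(\cS)$ for some $k$ and some open neighbourhood $U_k$ of $0$ in $P(\cS_k)$. This intersection is dense in $U_k$, so $U\pol\subseteq U_k\pol$.
\end{proof}

We need the following well-known stability lemma; compare \cite{Kaz}.

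\begin{lemma}\label{lem:stable}
Let $A$ be an abelian group and $\eta<1/4$. If $\psi:A\to\T$ satisfies $\|\psi(a)+\psi(b)-\psi(a+b)\|\le\eta$ for all $a,b$, then there is a homomorphism $h:A\to\T$ with $\|\psi(a)-h(a)\|\le\eta$ for all $a$.
\end{lemma}
\begin{proof}
Lift $\psi(a)+\psi(b)-\psi(a+b)$ to $d(a,b)\in[-\eta,\eta]$. The identity $d(a,b)+d(a+b,c)=d(b,c)+d(a,b+c)$ holds modulo $\Z$, and hence in $\R$, as $4\eta<1$. Let $g(a)$ be the value of a fixed invariant mean on the function $d(a,\cdot)$. Averaging over $c$ gives $d(a,b)=g(a)+g(b)-g(a+b)$. Put $h=\psi-g$ modulo $\Z$.
\end{proof}

The next lemma is the main step towards Theorem \ref{thm:CH}.

\begin{lemma}\label{lem:step}
Let $\cS$ be good, and let $(x_n)$ be a sequence in $V$ with no $\cS$-bounded subsequence. Then $(x_n)$ has a subsequence $y$ such that $\cS\cup\{y\}$ is good and extends $\cS$.
\end{lemma}
\begin{proof}
Let $P=P(\cS)$. Write $|\chi|$ for the distance from $\chi$ to $0$ in a complete invariant metric on $P$.

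\begin{claim}\label{cl:dense}
Let $r,\theta>0$ and $q\in\Q\setminus\{0\}$. For all large $n$ the following holds: for every $t\in\T$ there is $\chi\in P$ with $|\chi|\le r$ and $\|\chi(qx_n)-t\|\le\theta$.
\end{claim}
\begin{proof}
Fix an integer $k\ge1/\theta$, and let $O=\{\chi:|\chi|\le r/(4k\cdot k!)\}$. As $O\pol$ is $\cS$-bounded, $k!\,qx_n\notin O\pol$ for all large $n$. For such $n$ pick $\chi\in O$ such that $t_0=\chi(qx_n)$ satisfies $\|k!\,t_0\|>1/4$. By the pigeonhole principle, $\|lt_0\|\le\theta$ for some $l$ with $1\le l\le k$. Since $l$ divides $k!$, we also have $\|lt_0\|>1/(4\cdot k!)$. So the points $jlt_0$, $0\le j\le4\cdot k!$, go all the way round $\T$ in steps of length at most $\theta$. One of the characters $jl\chi$ is as required.
\end{proof}

Put $\theta_n=2^{-n}/n!$ and $r_1=1/2$. By Claim \ref{cl:dense} and the continuity of evaluations, we can choose $y_1,r_2,y_2,r_3,\dots$ in turn so that $y=(y_n)$ is a subsequence of $(x_n)$ and, with $u_n=y_n/n!$:
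\begin{itemize}
\item[(a)] for every $t\in\T$ there is $\chi\in P$ with $|\chi|\le r_n$ and $\|\chi(u_n)-t\|\le\theta_n/2$;
\item[(b)] $0<r_{n+1}\le r_n/2$, and $|\chi|\le2r_{n+1}$ implies $\|\chi(u_i)\|\le\theta_{n+1}$ for all $i\le n$.
\end{itemize}

\begin{claim}\label{cl:interp}
For every $N\in\N$ and every sequence $(t_n)_{n\ge N}$ in $\T$ there is $\chi\in P$ with $|\chi|\le2r_N$ and $\|\chi(u_n)-t_n\|\le\theta_n$ for all $n\ge N$.
\end{claim}
\begin{proof}
By (a), choose $\chi_n$ for $n\ge N$ recursively so that $|\chi_n|\le r_n$ and $(\chi_N+\dots+\chi_n)(u_n)$ is within $\theta_n/2$ of $t_n$. The series $\chi=\sum\chi_n$ converges in $P$. By (b), its terms after $\chi_n$ change the value at $u_n$ by at most $\theta_{n+1}\le\theta_n/2$ in total.
\end{proof}

Let $P'=P(\cS\cup\{y\})$. For $q\in\Q$ and large $n$, the element $qy_n$ is the integer multiple $(q\cdot n!)u_n$ of $u_n$. Hence
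\begin{equation}\label{eq:member}
\chi\in P\text{ and }\sup_n\|\chi(u_n)\|/\theta_n<\infty\quad\text{imply}\quad\chi\in P'.
\end{equation}
Given $\varphi\in P$ and $N$, apply Claim \ref{cl:interp} to $t_n=-\varphi(u_n)$. The resulting $\chi$ satisfies $|\chi|\le2r_N$ and $\varphi+\chi\in P'$. Thus $P'$ is dense in $P$.

It remains to prove goodness. The sets
$$U=\{\chi\in P':|\chi|\le\eps\text{ and }\|\chi(y_n/m)\|\le\eps\text{ for all }n\ge m\},$$
where $m\in\N$ and $\eps>0$, form a base of neighbourhoods of $0$ in $P'$. Fix such a set, and fix $N>m$ with $150\cdot2^{-N}\le\eps$. Put $B=\{\chi\in P:|\chi|\le2r_N\}$. For $n\ge m$ let $e_n=n!/m$, so that $y_n/m=e_nu_n$. We shall prove that
\begin{equation}\label{eq:goal}
U\pol\subseteq B\pol+\Big\{\sum_nl_ny_n/m:\ l_n\in\Z,\ \sum_n|l_n|\le1/\eps\Big\}.
\end{equation}
Since $\cS$ is good, the right side is $(\cS\cup\{y\})$-bounded, so this will finish the proof.

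Fix $z\in U\pol$ and put $\eta=1/100$. Let $Z$ be the set of all $\chi\in B+B+B$ with $\|\chi(u_n)\|\le3\theta_n$ for all $n\ge N$. Every $\chi\in Z$ satisfies $|\chi|\le6\cdot2^{-N}$ and $\|\chi(y_n/m)\|\le3\cdot2^{-N}$ for all $n\ge m$; for $n<N$ this follows from (b). In view of \eqref{eq:member}, $j\chi\in U$ for $1\le j\le25$. So $\|j\chi(z)\|\le1/4$ for these $j$, which gives
\begin{equation}\label{eq:Z}
\|\chi(z)\|\le\eta\qquad\text{for all }\chi\in Z.
\end{equation}

Let $\Omega=\prod_{n\ge N}\T$. For $t\in\Omega$ let $\chi_t\in B$ be given by Claim \ref{cl:interp}. Then $\chi_t+\chi_{t'}-\chi_{t+t'}\in Z$. By \eqref{eq:Z} and Lemma \ref{lem:stable}, there is a homomorphism $h:\Omega\to\T$ with $\|\chi_t(z)-h(t)\|\le\eta$ for all $t$. Applying \eqref{eq:Z} to $\chi-\chi_t$, we obtain
\begin{equation}\label{eq:approx}
\|\chi(z)-h(t)\|\le2\eta\quad\text{if }\chi\in B\text{ and }\|\chi(u_n)-t_n\|\le2\theta_n\text{ for all }n\ge N.
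\end{equation}

We check that $h$ is continuous. Choose $M>N$ such that $|\chi|\le2r_M$ implies $\|\chi(z)\|\le\eta$. Let $t\in\Omega$ satisfy $\|t_n\|\le\theta_n$ for $N\le n<M$, and apply Claim \ref{cl:interp} to $(t_n)_{n\ge M}$. By (b), the resulting $\chi$ satisfies the hypothesis of \eqref{eq:approx}, so $\|h(t)\|\le3\eta$. A homomorphism into $\T$ that is bounded by $1/4$ on a neighbourhood of $0$ is continuous.

Therefore $h(t)=\sum_{n\ge N}k_nt_n$ for integers $k_n$, almost all zero. Put $w=\sum k_nu_n$. For $\chi\in B$, \eqref{eq:approx} with $t_n=\chi(u_n)$ gives $\|\chi(z-w)\|\le2\eta$. Hence $z-w\in B\pol$.

Finally, let $t\in\Omega$ have finite support and satisfy $\|e_nt_n\|\le\eps/2$ for all $n$. Then $\chi_t\in U$, by \eqref{eq:member}, (b) and the choice of $N$. Hence
\begin{equation}\label{eq:third}
\|h(t)\|\le1/4+\eta<1/3.
\end{equation}
This applies to the subgroup of order $e_n$ in the $n$-th factor of $\Omega$. The arc $(-1/3,1/3)$ contains no non-trivial subgroup, so $h$ vanishes on that subgroup. Thus $k_n=l_ne_n$ with $l_n\in\Z$, and $w=\sum l_ny_n/m$. Now apply \eqref{eq:third} to $t_n=\operatorname{sgn}(l_n)\,a/e_n$. We get $\|a\sum|l_n|\,\|<1/3$ for every real $a\in[0,\eps/2]$, so $\sum|l_n|\le1/\eps$. This proves \eqref{eq:goal}.
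\end{proof}

\section{Proofs of Theorems \ref{thm:bounded} and \ref{thm:CH}}\label{sec:proofs}

\noindent{\bf Proof of Theorem \ref{thm:bounded}.}
Proposition \ref{prop:suff} gives (iv)$\to$(iii). By Fact \ref{fact:sigma}, (iii) implies (i), (ii) and (v). By Lemma \ref{lem:tame}(iv), it remains to show that a group $G$ of type (A), (B) or (C) is a $\Sigma$-group.

By Lemma \ref{lem:tame}(iii), $G$ is algebraically compact. The subgroups $G[p^n]$, $D=\bigcap_nn!\,G$ and $D[p]$ have the same type as $G$. For type (A), this holds because $\omega$-boundedness passes to continuous images, closed subspaces and intersections. For types (B) and (C), it holds because these subgroups are sequentially closed. We now apply Theorem \ref{thm:index} four times and read off the invariants from \eqref{eq:inv}. All the chains below consist of tame subgroups by Lemma \ref{lem:tame}(i).

First, take $H=G[p^n]$ and the constant chain $H\cap(pG+G[p^{n-1}])$. This shows that $\alpha_{p,n}$ is finite or $\omega$-closed.

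Second, take $H=D[p]$ and the constant chain $\{0\}$. This shows the same for $\gamma_p$.

Third, take $H=G$ and $N_n=pG+G[p^n]$, so that $N=pG+t_p(G)$. Then $\beta_p$ is finite or $\omega$-closed, and $|G/N_m|=|G/N|$ for some $m$. If $\beta_p$ is finite, then $N_m=N$, so $\alpha_{p,n}=0$ for $n>m$. If $\beta_p$ is infinite, then $\alpha_{p,n}\le|G/N_m|=\beta_p$ for $n>m$. This is ($\Sigma$2).

Fourth, if $D\ne\{0\}$, take $H=D$ and $N_n=D[n!]$, so that $N=t(D)$. Every $D/N_m$ is isomorphic to the infinite group $D$. Hence $|D/t(D)|=|D|$ is $\omega$-closed, and so $\delta=|D|\ge\gamma_p$. If $D=\{0\}$, then $\delta=\gamma_p=0$. This completes ($\Sigma$1) and proves ($\Sigma$3).
\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:CH}.}
Since $\R\cong\Sol$ algebraically, we may assume that $C\neq\{0\}$. The compact metrizable torsion-free group $K=\Sol\times\prod_pJ_p^\omega$ has $\delta=\beta_p=\cont$ for all $p$. So $C\oplus K\cong K$ by Fact \ref{fact:kap}, and we may assume that $K=C\oplus W$ algebraically for some subgroup $W$. Call a sequence in $C$ a {\em $W$-sequence\/} if it converges in $K$ to a point of $W$. We apply Section \ref{sec:good} to $V=\Q\otimes C\supseteq C$.

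By CH, we can enumerate all sequences in $C$ as $\{x^\xi:\xi<\omega_1\}$. We construct good countable families $\cS_\xi$ ($\xi<\omega_1$) of $W$-sequences, each extending the earlier ones, with the following property:
\begin{itemize}
\item[$(*_\xi)$] there are a subsequence $x'$ of $x^\xi$ and $c\in C$ such that $\chi(q(x'_n-c))\to0$ for all $\chi\in P(\cS_{\xi+1})$ and $q\in\Q$.
\end{itemize}
Let $\cS_0=\emptyset$. At limit stages take unions, using Lemma \ref{lem:limit}.

Suppose that $\cS_\xi$ is given. Some subsequence of $x^\xi$ converges in $K$ to a point $c+w$, where $c\in C$ and $w\in W$. Subtracting $c$ from it, we obtain a $W$-sequence $(x_n)$.

\smallskip
{\it Case 1.} $(x_n)$ has no $\cS_\xi$-bounded subsequence. Take $y$ from Lemma \ref{lem:step} and put $\cS_{\xi+1}=\cS_\xi\cup\{y\}$. Then $(*_\xi)$ holds with $x'_n=y_n+c$.

\smallskip
{\it Case 2.} $(x_n)$ has an $\cS_\xi$-bounded subsequence. By \eqref{eq:bounded}, after passing to a further subsequence we can write
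$$x_n=z+\sum_{i\le r}q_is^i_{k_i(n)},$$
where $z\in V$, $q_i\in\Q$ and $s^i\in\cS_\xi$ are fixed and each $k_i(n)$ tends to infinity. (The summands that are constant along the subsequence have been absorbed into $z$.) Choose $m\in\N$ with $mz\in C$ and $mq_i\in\Z$ for all $i$. Multiplying by $m$ gives an equation in $C$, and taking limits in $K$ gives $mz\in W$. As $C\cap W=\{0\}$, we get $z=0$. Hence $\chi(qx_n)\to0$ for all $\chi\in P(\cS_\xi)$ and $q\in\Q$. So $(*_\xi)$ holds with $\cS_{\xi+1}=\cS_\xi$.

\smallskip
List $C\setminus\{0\}$ as $\{c_\xi:\xi<\omega_1\}$ so that every element appears uncountably often. Since $\cS_\xi$ extends $\emptyset$, the group $P(\cS_\xi)$ is dense in $\widehat V$. So there is $\chi_\xi\in P(\cS_\xi)$ with $\chi_\xi(c_\xi)\ne0$. Define a homomorphism $\Phi:C\to\Sol^{\omega_1}$ by letting $\Phi(c)(\xi)$ be the character $q\mapsto\chi_\xi(qc)$ of $\Q$. Consider the subgroup
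$$G=\Sigma(\Sol,\omega_1)+\Phi(C)$$
of $\Sol^{\omega_1}$. If $c\ne0$, then $\Phi(c)$ has uncountable support. So $\Phi$ is injective and the sum is direct. The first summand is a rational vector space of size $\cont$. Thus $G\cong\R\times C$.

By Fact \ref{fact:sigma}, $\Sigma(\Sol,\omega_1)$ is sequentially compact. It therefore suffices to show that each sequence $(\Phi(x^\xi_n))_n$ has a subsequence converging in $G$. Take $x'$ and $c$ from $(*_\xi)$. For $\zeta>\xi$ we have $\chi_\zeta\in P(\cS_{\xi+1})$, so $\Phi(x'_n-c)(\zeta)\to0$ in $\Sol$. Pass to a subsequence along which the countably many coordinates $\zeta\le\xi$ converge as well. Then $\Phi(x'_n-c)$ converges to some $\sigma\in\Sigma(\Sol,\omega_1)$, and $\Phi(x'_n)$ converges to $\sigma+\Phi(c)\in G$.
\qed

\end{document}
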